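# All consistent interactions of one-form and two-form gauge fields in four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, to all orders, the Poincaré-invariant consistent deformations of a free system of one-form and two-form gauge fields in four dimensions with an arbitrary topological mass matrix. We assume no bound on the number of derivatives, no geometrical ansatz and no parity condition. Every deformation is equivalent to one explicit Lagrangian built from algebraic data, and we determine exactly when two sets of data are equivalent. A cubic vertex extends to all orders if and only if it extends to third order. Second-order consistency is not sufficient.

## 1. Introduction

On Minkowski space of signature $(-+++)$ consider

$$L_{\rm free}=-\tfrac12\langle dA,*dA\rangle-\tfrac12\langle dB,*dB\rangle-\langle B,m\,dA\rangle. \tag{1}$$

The one-form $A$ and the two-form $B$ take values in finite-dimensional Euclidean spaces, and $m$ is any linear map. Wedge products are understood.

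### Previous results

* Anco [1, Theorems 3–6] studied deformations of (1) under two assumptions. They are built from $d$, $*$ and $\wedge$ alone, and they have at most one derivative in the gauge symmetries and two in the field equations. In this class he listed the first-order deformations and their second-order obstructions, and showed that the first order determines the rest. He constructed complete theories for the two parities separately. In [2] he combined the parities when $m=0$.
* Henneaux and Knaepen [3, 4] found the first-order vertices of massless $p$-forms with no derivative bound. When one-forms are present, their list includes couplings to an infinite family of conserved currents, whose higher-order consistency is left open. They completed the basic vertices separately and noted that combining them imposes further constraints.
* The mass term has no power-counting renormalizable nonabelian version [5]. Freedman and Townsend [6] gave a non-renormalizable one.
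* Related work treats vectors with scalars [7], the Freedman–Townsend model [8], BF fields with matter [9], and deformations that preserve a given presymplectic structure [10, 11].

### What is new

Theorem 1 removes both assumptions of [1] and solves the resulting problem to all orders, for every $m$ and with the parities mixed. It gives all the obstructions, a closed form for every solution, and the exact equivalence relation. Corollary 5 shows that a cubic vertex can be obstructed at third order, but not later. To my knowledge no such classification was known, even for $m=0$.

Several ingredients are borrowed. The first-order form of the action comes from [3, 6], and the separation of a flat connection from the massive field is suggested by [1, §IV]. Inhomogeneous forms are used as in [4, 12]. The Cohen–Macaulay property of on-shell momenta appears in the study of operator bases [13].

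## 2. The result

### 2.1 Deformations

We use the standard formulation of Barnich and Henneaux [14]. Let $S_2$ be the minimal Batalin–Vilkovisky (BV) action of the free theory, and put $s=(S_2,\cdot)$. The *weight* of a monomial is its degree in the fields, ghosts and antifields.

A *deformation* is a formal series

$$S=S_2+S_3+S_4+\cdots,\qquad (S,S)=0,$$

where $S_N$ is a local functional of weight $N$ and ghost number $0$. Thus $S_3,S_4,S_5$ are the terms of first, second and third order.

All local functionals are assumed Poincaré invariant. This means that they have no explicit coordinate dependence and are invariant under the connected Lorentz group, which does not act on internal indices.

Two deformations are *equivalent* if $S'=e^{(\cdot,\Xi)}S$ for some $\Xi=\Xi_3+\Xi_4+\cdots$ of ghost number $-1$. These transformations are the local redefinitions of fields and gauge parameters whose linear part is the identity.

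### 2.2 The free theory

By the singular value decomposition of $m$, the system (1) is a sum of three parts:

* massless one-forms with values in a space $\mathfrak n$;
* massless two-forms with values in a space $\mathfrak w$;
* massive pairs with values in a space $U$, with a positive symmetric mass operator $\mu$.

Replace $-\frac12\langle dB,*dB\rangle$ by $-\langle B,dQ\rangle-\frac12\langle Q,*Q\rangle$, where $Q$ is an auxiliary one-form. In the massive sector make the invertible local substitution

$$u=-\mu^{-1}Q,\qquad a=A-u,\qquad b=\mu B+*du+\tfrac12*da .$$

That sector becomes $-\langle b,da\rangle-\frac12\langle du,*du\rangle-\frac12\langle\mu u,*\mu u\rangle$.

Regard $a$ and $b$ as valued in a second copy $\mathfrak t$ of $U$, and form the orthogonal sums

$$\mathfrak h=\mathfrak n\oplus\mathfrak t,\qquad \mathfrak g=\mathfrak h\oplus\mathfrak w .$$

Subscripts such as $v_{\mathfrak w}$ denote projections. From now on $A$ is $\mathfrak n$-valued and $Q$ is $\mathfrak w$-valued. Put $\mathcal A=A+a+Q$, and collect $b$ and the massless two-forms into one $(\mathfrak t\oplus\mathfrak w)$-valued form $B$. The free Lagrangian becomes $-\langle B,d\mathcal A\rangle+L_{\rm kin}$, where

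$$L_{\rm kin}=-\tfrac12\big(\langle dA,*dA\rangle+\langle Q,*Q\rangle+\langle du,*du\rangle+\langle\mu u,*\mu u\rangle\big).$$

These steps induce quasi-isomorphisms of the weight-graded differential Lie algebras of local functionals [15, §15]. They therefore induce a bijection on equivalence classes of deformations [16]. We work with the new form throughout.

Let

$$\mathfrak k=\{T\in\mathfrak{so}(U):T\mu=\mu T\},\qquad K=O(\mathfrak n)\times O(\mathfrak w)\times\{g\in O(U):g\mu=\mu g\}.$$

The free gauge-invariant fields $\Phi=(F,Q,u)$, with $F=dA$, satisfy

$$dF=d{*F}=0,\qquad dQ=d{*Q}=0,\qquad d{*du}+\mu^2{*u}=0. \tag{2}$$

For $T\in\mathfrak k$, the current $J_T=\langle *du,Tu\rangle$ is conserved.

Let $\mathcal P_N$ be the space of Lorentz-invariant polynomials of degree $N$ in the components of $\Phi$ and their symmetrized derivatives, treated as independent symbols. We regard its elements as four-forms. Let $\mathcal P_N^0$ consist of those which, modulo (2), are the sum of

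* the divergence of a polynomial in the same symbols, and
* a linear combination of wedge products of the forms $Q^i,*Q^i,F^a,*F^a,J_T$.

For $N\ge3$ these products are just $QQF$, $QQ{*F}$, $QJ$ and $QQQQ$.

The compact group $K$ acts locally finitely on $\mathcal P_N$. **Fix a $K$-invariant complement $\mathcal Y_N$ of $\mathcal P_N^0$.** Up to the finitely many products just listed, $\mathcal Y_N$ is the usual space of gauge-invariant operators modulo field equations and integration by parts.

### 2.3 The data

A *datum* $\mathcal D$ consists of four items.

1. An antisymmetric bilinear bracket on $\mathfrak g$ satisfying

   **(C0)** $[\mathfrak g,\mathfrak n]\subset\mathfrak n$ and $[\mathfrak h,\mathfrak h]\subset\mathfrak h$, and for $\xi\in\mathfrak h$ the map $\operatorname{ad}\xi$ is skew on $\mathfrak n$ and on $\mathfrak g/\mathfrak h\cong\mathfrak w$.
2. A linear map $\Lambda:\mathfrak g\to\mathfrak k$.
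3. An element $\omega=\omega_3+\omega_4$, with $\omega_3\in\bigwedge^2\mathfrak g^*\otimes\mathfrak n^*$ and $\omega_4\in\bigwedge^4\mathfrak g^*$.
4. A series $\mathcal L=\sum_{N\ge3}\mathcal L_N$, with $\mathcal L_N\in\mathcal Y_N$.

We view $\omega$ as an element of degree 4 in $W=\bigwedge\mathfrak g^*\otimes\operatorname{Sym}\mathfrak n^*$. This algebra is generated by a $\mathfrak g$-valued variable $x$ of degree 1 and an $\mathfrak n$-valued variable $f$ of degree 2, both of weight 1. Put $j(x)=\frac12[x,[x,x]]$ and define a derivation by

$$\delta x=f-\tfrac12[x,x],\qquad \delta f=-[x,f]+j(x)_{\mathfrak n}.$$

Write $\delta=\delta_0+\delta_1+\delta_2$, where $\delta_i$ raises weight by $i$. An element of $W$ is *horizontal* if it involves only $x_{\mathfrak w}$ and $f$.

For $v\in\mathfrak g$, let $\Gamma(v)$ act on $\mathfrak n$ by $\operatorname{ad}v$, on $U$ by $\Lambda(v)$, and on $\mathfrak w$ by Nomizu's formula for the Levi-Civita connection of a homogeneous space:

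$$2\langle\Gamma(v)z,z'\rangle=\langle[v,z]_{\mathfrak w},z'\rangle-\langle[v,z']_{\mathfrak w},z\rangle-\langle[z,z']_{\mathfrak w},v\rangle. \tag{3}$$

For $\xi\in\mathfrak h$, (C0) gives $\Gamma(\xi)z=[\xi,z]_{\mathfrak w}$ and $\Gamma(\xi)\in\operatorname{Lie}K$. In particular $\Gamma(\xi)$ acts on $\mathcal Y_N$.

The datum is *consistent* if the following four conditions hold.

**(C1)** $\mathfrak g/\mathfrak n$ is a Lie algebra, and $\operatorname{ad}\xi$ is a derivation of $\mathfrak g$ for all $\xi\in\mathfrak h$.

**(C2)** $\Lambda([\xi,v])=[\Lambda(\xi),\Lambda(v)]$ for all $\xi\in\mathfrak h$ and $v\in\mathfrak g$.

**(C3)** $\delta\omega$ is horizontal.

**(C4)** $\Gamma(\xi)\mathcal L=0$ for all $\xi\in\mathfrak h$.

Condition (C1) says that $j(x)$ is $\mathfrak n$-valued and horizontal. It does not force $\mathfrak g$ itself to be a Lie algebra. It gives $\delta^2x=j_{\mathfrak n}-j=0$, and hence $\delta^2=0$, because $f=\delta x+\frac12[x,x]$. Condition (C2) says that $\kappa(x)=\Lambda(x)^2-\frac12\Lambda([x,x])$ is horizontal.

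Finally, put

$$\mathcal F=d\mathcal A+\tfrac12[\mathcal A,\mathcal A],\qquad F=\mathcal F_{\mathfrak n},\qquad d_\Lambda u=du+\Lambda(\mathcal A)u,\qquad \nabla_\nu=\partial_\nu+\Gamma(\mathcal A_\nu).$$

Let $\mathcal L^\nabla$ be $\mathcal L$ evaluated on $(F,Q,u)$ and their symmetrized covariant derivatives.

**Theorem 1.**

(a) *Every consistent datum $\mathcal D$ defines a deformation $S(\mathcal D)$, given by (11) below. Its classical Lagrangian is*

$$L=-\langle B,\mathcal F\rangle-\tfrac12\big(\langle F,*F\rangle+\langle Q,*Q\rangle+\langle d_\Lambda u,*d_\Lambda u\rangle+\langle\mu u,*\mu u\rangle\big)+\omega(\mathcal A,F)+\mathcal L^\nabla. \tag{4}$$

(b) *Every deformation is equivalent to $S(\mathcal D)$ for some consistent $\mathcal D$.*

(c) *Two consistent data give equivalent deformations if and only if they have the same bracket, $\Lambda$ and $\mathcal L$, and $\omega'-\omega\in\delta\bigwedge^3\mathfrak g^*$.*

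## 3. Gauge-invariant conservation laws

Let $\mathcal J$ be the complex, with differential $d$, of forms whose coefficients are polynomials in the free fields $\Phi$ and their derivatives, modulo (2). A superscript ${\rm Lor}$ denotes Lorentz invariants. All Lorentz modules below are sums of finite-dimensional ones, so taking invariants is exact.

Let $Z$ be the graded-commutative algebra generated by $Q^i,F^a,*F^a,*Q^i$ and $J_T$, with $T$ running over a basis of $\mathfrak k$. Its relations are the vanishing of all elements of degree greater than 4, together with

$$F^a{*F^b}=F^b{*F^a},\qquad {*F^a}{*F^b}=-F^aF^b,\qquad Q^i{*Q^j}=Q^j{*Q^i}. \tag{5}$$

**Proposition 2.** *The map $Z\to H(\mathcal J)^{\rm Lor}$ is injective, and it is bijective in degrees at most 3.*

**Proof of injectivity.** Evaluate on solutions for which $F$ and $Q$ are constant and $u$ depends only on time, periodically. Exact forms then have zero time average.

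First take $u=0$ and split $F$ into its self-dual and anti-self-dual parts $F_\pm$. The first two relations in (5) say that $F_+^aF_-^b=0$. The remaining monomials without $J$, of a given form degree, are nonzero and have distinct multidegrees in the variables $Q^i,F_\pm^a$. They are therefore independent.

Next let $\tau^\nu$ be the spacetime coordinates, let $r,r'$ lie in one eigenspace of $\mu$, and take $u=(r\cos\mu\tau^0+r'\sin\mu\tau^0)\,d\tau^1$. Then

$$J_T=\pm\langle\mu r',Tr\rangle\,d\tau^1d\tau^2d\tau^3.$$

Taking each $Q^i$ proportional to $d\tau^0$, we detect every nonzero $J_T$ and every nonzero $\sum_iQ^iJ_{T_i}$.

**Proof of surjectivity.** Complexify and put $P=\mathbb C[\partial_0,\dots,\partial_3]$. For a $P$-module $C$, let $H^p(C)=\operatorname{Tor}^P_{4-p}(C,\mathbb C)$ be the cohomology of $d$ on forms with coefficients in $C$. For a complex $C$ we use total cohomology. Tensor products are over $\mathbb C$, and $P$ acts on them by the Leibniz rule.

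The module $P\otimes C$ is free with coinvariants $C$, by integration by parts. So if $E_\bullet\otimes P$ is a free resolution of $C'$, then

$$H^{4-i}(C'\otimes C)\ \text{ is a subquotient of }\ E_i\otimes C. \tag{6}$$

The weight-$N$ coefficients of $\mathcal J$ form $\operatorname{Sym}^NM$, where $M$ is the module of linear expressions in $\Phi$ modulo (2). This is a direct summand of $M^{\otimes N}$. The module $M$ is a sum of modules $M_Q,M_+,M_-,M_\mu$, belonging respectively to a single field $Q,F_+,F_-,u$. It suffices to show that $H^p(M_1\otimes\cdots\otimes M_N)^{\rm Lor}$ is spanned by products of the listed generators, for $p\le3$ and any such factors $M_i$.

Let $O_k$ be the space of polynomials in two-spinors $\lambda,\bar\lambda$ with $\deg_\lambda-\deg_{\bar\lambda}=k$. Let $\partial_{\alpha\dot\alpha}$ act on it as $\lambda_\alpha\bar\lambda_{\dot\alpha}$. The on-shell derivatives of a massless field are the totally symmetric spinors [17, §5.10]. Hence:

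* $O_0=P/(\Box)$, and $O_{\pm1}$ is the cokernel of the $2\times2$ Weyl operator.
* $M_Q=\bigoplus_{l\ge1}(\frac l2,\frac l2)$ is the part of $O_0$ of positive degree.
* $M_+=O_2=\bigoplus_{l\ge0}(1+\frac l2,\frac l2)$, and $M_-$ is its conjugate.

For a mass $\mu>0$, put $P_\mu=P/(\Box-\mu^2)$. As a Lorentz module this is $\bigoplus_{l\ge0}(\frac l2,\frac l2)$. Splitting off the divergence gives $P_\mu\otimes(\frac12,\frac12)=M_\mu\oplus P_\mu$. In particular $M_\mu$ contains $(\frac12,\frac12)$ exactly once.

Call a module *good* if it is a direct summand of a finite sum of modules $O_0,O_{\pm1},P_\mu$.

*Step 1. For good $G_i$ and any module $C$,*

$$H^{\le2}(G_1\otimes C)=0,\qquad H^{\le3}(G_1\otimes G_2\otimes G_3\otimes C)=0. \tag{7}$$

The first statement follows from (6), because $O_0$, $O_{\pm1}$ and $P_\mu$ have free resolutions of length one.

For the second, suppose first that each $G_i$ is $O_0$ or $O_{\pm1}$. View $G_1\otimes G_2\otimes G_3$ as a graded module over the polynomial ring in three momenta $p_1,p_2,p_3$. It has a free resolution of length 3 and support of dimension 9, so it is Cohen–Macaulay.

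The equation $p_1+p_2+p_3=0$ cuts the support down to

$$\{p_1^2=p_2^2=p_1\cdot p_2=0\}.$$

This set has dimension 5: the part with $p_1\ne0$ has dimension $3+2$, and the rest has dimension 3. The four components of the total momentum therefore form a regular sequence, and $G_1\otimes G_2\otimes G_3$ is free over $P$.

If some factors are $P_\mu$, filter by the number of derivatives. The associated graded module is of the type just treated, so freeness persists. It also persists after tensoring with $C$. This proves (7), which extends at once to bounded complexes in nonnegative degrees.

*Step 2. The cases $p\le2$, and $p=3$ with $N\ge3$.*

There are equivariant exact sequences

$$0\to M_Q\to O_0\to\mathbb C\to0,\qquad 0\to M_\pm\to O_{\pm1}\otimes\mathbb C^2\to O_0\to\mathbb C\to0 .$$

The second is a graded piece of the Koszul complex of the two components of $\bar\lambda$, or of $\lambda$.

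So each massless $M_i$ embeds in a complex $\widehat M_i$ of good modules in nonnegative degrees. The quotient $\widehat M_i/M_i$ has cohomology $\mathbb C$ in a single degree $e$, with $e=0$ for $Q$ and $e=1$ for $F_\pm$. We obtain exact sequences

$$H^{p-e-1}(C)\longrightarrow H^p(M_i\otimes C)\longrightarrow H^p(\widehat M_i\otimes C). \tag{8}$$

The connecting map is multiplication by an invariant class in $H^{e+1}(M_i)$. By the decompositions above, this class is a multiple of $Q$ or $F_\pm$. For a massive factor put $\widehat M_i=M_i$ and replace the first term of (8) by zero.

By (7), $H^{\le2}$ vanishes for every product containing $\widehat M_1$. If $N\ge3$, apply (8) to the second and third factors. This gives an injection

$$H^3(\widehat M_1\otimes M_2\otimes M_3\otimes\cdots)\hookrightarrow H^3(\widehat M_1\otimes\widehat M_2\otimes\widehat M_3\otimes\cdots)=0.$$

Now apply (8) to the first factor. In the cases considered, every invariant class of weight $N\ge1$ is $Q$ or $F_\pm$ times an invariant class of weight $N-1$ and lower degree.

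*Step 3. The case $p=3$, $N=1,2$.*

Use (6) with $i=1$. For $E_1$ we may take the span of the field equations. This is $(\frac12,\frac12)$ for $M_\pm$ and $M_\mu$, and $(0,0)\oplus(1,0)\oplus(0,1)$ for $M_Q$.

For $N=1$, only $M_Q$ can have an invariant class, and it has at most one. That class is $*Q$.

Let $N=2$. The operator $\Box_1-\Box_2=(p_1+p_2)\cdot(p_1-p_2)$ acts as zero on cohomology. So the cohomology vanishes unless the two masses agree. For equal masses, (6) gives:

* no invariant class for $M_Q\otimes M_Q$, or for a product of two Maxwell factors;
* at most one for $M_\pm\otimes M_Q$;
* at most one for $M_\mu\otimes M_\mu$.

The last two bounds are attained by $F_\pm Q$ and by $J$. These classes are nonzero by the injectivity already proved, applied to two distinct fields.

For $N=0$, the only invariant forms of degree at most 3 are the constants. Induction on $N$ completes the proof. ∎

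Consequently,

$$\mathcal Z:=H(\mathcal J)^{\rm Lor}=Z\oplus\bigoplus_{N\ge0}\mathcal Y_N .$$

## 4. A small model of the local BRST complex

From now on *degree* means form degree plus ghost number, and all signs follow this degree. Arrange the BV variables as

$$X=c+\mathcal A+X_2+X_3+X_4,\qquad Y=Y_0+Y_1+Y_2+Y_3+Y_4,\qquad u,\qquad u^+ .$$

Numerical subscripts on $X$ and $Y$ are form degrees. The *coordinates* $X,u$ have degree 1. Their conjugate *momenta* $Y,u^+$ have degree 2.

* The ghost $c$ and its antifield $Y_4$ are $\mathfrak h$-valued.
* The three-forms $Y_3$ and $u^+$ are the antifields of $\mathcal A$ and $u$.
* The field $Y_2=B$, its ghosts $Y_1,Y_0$, and their antifields $X_2,X_3,X_4$ are $(\mathfrak t\oplus\mathfrak w)$-valued.

The symbol $\int$ takes the four-form component modulo $d$. We normalize the antibracket so that $(S,\cdot)$ sends each variable to the left Euler–Lagrange derivative of $S$ with respect to its conjugate. Then

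$$S_2=\int\big(-\langle Y,dX\rangle+L_{\rm kin}\big).$$

Let $\mathcal T$ be the algebra of Poincaré-invariant local forms, with differential $D=d+s$. By the algebraic Poincaré lemma [18], in positive weight $\int$ identifies $H^{g+4}(\mathcal T,D)$ with the $s$-cohomology of local functionals of ghost number $g$.

Define the following elements of $\mathcal T$:

$$x=X,\quad f=dA,\quad y=Y+*dA,\quad \eta=*Q-d(Y_3)_{\mathfrak w},\quad \tilde J_T=\langle *du+u^+,Tu\rangle .$$

From $S_2$ one reads off

$$Dx=f,\qquad Dy=-\eta,\qquad Df=D\eta=D\tilde J_T=0. \tag{9}$$

The last identity uses $su^+=-d{*du}-\mu^2{*u}$ and the skewness of $T$ and $\mu^2T$.

The lowest form-degree components of $x_{\mathfrak w},f,y_{\mathfrak n},\eta,\tilde J_T$ are $Q,F,*F,*Q,J_T$. These elements therefore satisfy the relations of $Z$, and we use them as names for the generators of $Z$. Put

$$\mathcal M=\mathcal Z\otimes\textstyle\bigwedge[x_{\mathfrak h}]\otimes\mathbb R[y_{\mathfrak t\oplus\mathfrak w}],$$

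with differential (9) and $D\mathcal Y_N=0$. We obtain a map of differential algebras $\mathcal M\to\mathcal T$.

**Proposition 3.** *This map is a quasi-isomorphism.*

**Proof.** The complex of linear zero-forms, with differential $s$, is dual to the free BV complex on formal power series. The latter has no cohomology in antifield degrees, since the Koszul–Tate complex is a resolution [18].

By the formal Poincaré lemma, its remaining cohomology consists of constant $Y_0$, constant $c$, and solutions modulo gauge transformations. These last correspond bijectively to solutions $\Phi$ of (2).

Filter $\mathcal T$ by form degree. The Künneth formula gives

$$E_1=\mathcal J^{\rm Lor}\otimes\textstyle\bigwedge[c]\otimes\mathbb R[Y_0].$$

Derivatives of $c$ and $Y_0$ are $s$-exact, so the differential on $E_1$ acts only on $\mathcal J$. Hence $E_2=\mathcal Z\otimes\bigwedge[c]\otimes\mathbb R[Y_0]$.

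Filter $\mathcal M$ by degree in $\mathcal Z$. Its differential raises this degree by at least two, so its $E_2$ page is $\mathcal M$. The map is an isomorphism on $E_2$, and both filtrations are finite. ∎

In weights at least 3, the parts of $\mathcal M$ that we need are spanned by monomials of the following types.

| Weight | Degree 3 | Degree 4 | Degree 5 |
|---|---|---|---|
| $3$ | $xxx$ | $xxy,\ xxf,\ x\tilde J,\ \mathcal Y_3$ | treated below |
| $4$ | $0$ | $x^4,\ \mathcal Y_4$ | $xxxy,\ xxxf,\ xx\tilde J,\ x_{\mathfrak h}\mathcal Y_3$ |
| $5$ | $0$ | $\mathcal Y_5$ | $x^5,\ x_{\mathfrak h}\mathcal Y_4$ |
| $N\ge6$ | $0$ | $\mathcal Y_N$ | $x_{\mathfrak h}\mathcal Y_{N-1}$ |

The relations (5) do not affect these entries. Their only relations are that monomials of degree 5 lying in $\mathcal Z$ vanish.

The obvious map $W\to\mathcal M$ intertwines $\delta_0$ and $D$. Its kernel $I$ is spanned by the monomials with $\#x_{\mathfrak w}+2\#f\ge5$. In degree 5 these are exactly the horizontal monomials. Under (C0), $\delta_1$ preserves $I$. Under (C1), so does $\delta_2$.

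### Cubic cocycles

Every element of $\mathcal M$ of weight 3 and degree 4 can be written uniquely as

$$V=-\tfrac12\langle y,[x,x]\rangle-\tilde J_{\Lambda(x)}+\omega_3+\mathcal L_3, \tag{10}$$

where for the moment the antisymmetric bracket is arbitrary. Then

$$DV=\tfrac12\langle\eta,[x,x]\rangle-\langle y,[f,x]\rangle+\delta_0\omega_3 .$$

Five independent types of term can occur. By (5), they vanish under exactly the following conditions.

| Type | Condition |
|---|---|
| $y_{\mathfrak t\oplus\mathfrak w}fx$ | $[\mathfrak g,\mathfrak n]\subset\mathfrak n$ |
| $y_{\mathfrak n}fx_{\mathfrak h}$ | $\operatorname{ad}\mathfrak h$ is skew on $\mathfrak n$ |
| $\eta x_{\mathfrak h}x_{\mathfrak h}$ | $[\mathfrak h,\mathfrak h]\subset\mathfrak h$ |
| $\eta x_{\mathfrak w}x_{\mathfrak h}$ | $\operatorname{ad}\mathfrak h$ is skew on $\mathfrak g/\mathfrak h$ |
| $x_{\mathfrak h}ff$ | $\delta_0\omega_3$ is horizontal |

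Thus *$V$ is a cocycle if and only if (C0) holds and $\delta_0\omega_3$ is horizontal.*

## 5. The master action and the proof of (a)

Let $\mathcal D$ be any datum, consistent or not. Extend the bracket to $\mathfrak g\oplus U$ by $[v,r]=\Lambda(v)r$ and $[U,U]=0$. Then $\widehat{\mathfrak n}=\mathfrak n\oplus U$ is an ideal on which $\mathfrak h$ acts by skew maps. Put $\widehat X=X+u$ and $\widehat Y=Y+u^+$.

There is a unique derivation $q$ of ghost number 1, acting on the coordinates and anticommuting with $d$, such that

$$\mathcal R=(d+q)\widehat X+\tfrac12[\widehat X,\widehat X]$$

is $\widehat{\mathfrak n}$-valued and has no components of form degree 0 or 1. Explicitly,

$$qc=-\tfrac12[c,c],\quad q\mathcal A=-dc-[c,\mathcal A],\quad qu=-\Lambda(c)u,$$

and $qX_p$ is the $(\mathfrak t\oplus\mathfrak w)$-valued $p$-form part of $-dX-\frac12[X,X]$.

The two-form component of $\mathcal R$ is $\mathcal R_2=F+d_\Lambda u$, where now $F=(\mathcal F+[c,X_2])_{\mathfrak n}$. Use this $F$ in $\mathcal L^\nabla$, and define

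$$S(\mathcal D)=\int\Big(\langle\widehat Y,q\widehat X\rangle-\tfrac12\langle\mathcal R_2,*\mathcal R_2\rangle-\tfrac12\langle Q,*Q\rangle-\tfrac12\langle\mu u,*\mu u\rangle+\omega(X,\mathcal R_{\mathfrak n})+\mathcal L^\nabla\Big). \tag{11}$$

Setting the ghosts and antifields to zero gives (4). The quadratic part of (11) is $S_2$, and the cubic part is $\int V$ with $V$ as in (10). The entries $\omega_N$ and $\mathcal L_N$ first contribute in weight $N$, through $\int(\omega_N+\mathcal L_N)$.

**Lemma 4.** *For every datum,*

$$\tfrac12(S(\mathcal D),S(\mathcal D))=\int\Big(-\langle\widehat Y+*\mathcal R_2,\ j(X)+\kappa(X)u\rangle+(\delta\omega)(X,\mathcal R_{\mathfrak n})-(\Gamma(c)\mathcal L)^\nabla\Big)+\varepsilon, \tag{12}$$

*where $\varepsilon$ has weight at least 5 and vanishes if (C1) and (C2) hold.*

**Proof.** The action is affine in the momenta, and its derivative with respect to them is $q\widehat X$. The left side of (12) is therefore $qS(\mathcal D)$, with $q$ acting only on the coordinates.

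Put $\widehat\jmath=\frac12[\widehat X,[\widehat X,\widehat X]]=j(X)+\kappa(X)u$. Applying $d+q$ to the definition of $\mathcal R$ gives

$$(d+q)\mathcal R+[\widehat X,\mathcal R]=q^2\widehat X+\widehat\jmath. \tag{13}$$

The left side is $\widehat{\mathfrak n}$-valued and has form degree at least 2, while $\widehat X$ has no such components. Hence $q^2\widehat X=-\widehat\jmath$ in every component present in $\widehat X$, and

$$q\mathcal R_2=-[c,\mathcal R_2]+(\widehat\jmath_2)_{\widehat{\mathfrak n}}.$$

Also $qQ=-\Gamma(c)Q$ and $qu=-\Gamma(c)u$. The skew rotations by $c$ drop out of the kinetic terms. So the first four terms of (11) give exactly the first term of (12).

Under (C1) and (C2), $\widehat\jmath$ is $\widehat{\mathfrak n}$-valued and has form degree at least 3. In that case $q^2=0$.

Next consider the substitution $(x,f)\mapsto(X,\mathcal R_{\mathfrak n})$. It intertwines $\delta$ and $d+q$ on $x$. By (13), it does so on $f$ up to the error $(q^2X)_{\mathfrak n}$, which has weight 3. This gives the second term of (12), with an error of the stated kind.

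Finally, in components we have $q\mathcal A_\nu=\partial_\nu c+[\mathcal A_\nu,c]$. If $q\Psi=-\Gamma(c)\Psi$, then

$$q\nabla_\nu\Psi=-\Gamma(c)\nabla_\nu\Psi+\big([\Gamma(c),\Gamma(\mathcal A_\nu)]-\Gamma([c,\mathcal A_\nu])\big)\Psi .$$

It follows that $\Phi$ and all its covariant derivatives transform by $-\Gamma(c)$, up to errors of weight at least 3. The resulting error in $q\mathcal L^\nabla$ has weight at least 5.

Under (C1) and (C2) these errors vanish, because $\widehat\jmath_2=0$ and $\Gamma([\xi,v])=[\Gamma(\xi),\Gamma(v)]$ for $\xi\in\mathfrak h$. On $\mathfrak n$ and $U$ this identity follows directly from (C1) and (C2). For $\mathfrak w$, regard the right side of (3) as a trilinear form on $\mathfrak g$. By (C0) it vanishes when $z$ or $z'$ lies in $\mathfrak h$. It is invariant under $\operatorname{ad}\xi$, which is a derivation preserving the bilinear form $\langle z_{\mathfrak w},z'\rangle$. This invariance is the required identity. ∎

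**Proof of Theorem 1(a).** Suppose (C1) and (C2) hold. The $\widehat{\mathfrak n}$-components of $\widehat Y+*\mathcal R_2$ have form degree at least 2, and $\widehat\jmath$ is $\widehat{\mathfrak n}$-valued of form degree at least 3. So the first term of (12) vanishes.

A horizontal element of degree 5, evaluated on $(X,\mathcal R_{\mathfrak n})$, has form degree at least 5. So (C3) removes the second term, and (C4) removes the third. ∎

## 6. Completeness and uniqueness

### Proof of Theorem 1(b)

Let $S$ be a deformation. We build $\mathcal D$ weight by weight, setting the entries not yet chosen to zero.

Suppose $S=S(\mathcal D)+\Delta_{N+1}+\cdots$, where the dots have higher weight. The master equation for $S$ gives

$$\tfrac12(S(\mathcal D),S(\mathcal D))_{N+1}=-s\Delta_{N+1}. \tag{14}$$

An $s$-exact term of weight $N$ can be removed by an equivalence that does not change lower weights.

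Write $\delta\omega=\Omega_3+\Omega_4+\Omega_5$, where

$$\Omega_3=\delta_0\omega_3,\qquad \Omega_4=\delta_1\omega_3+\delta_0\omega_4,\qquad \Omega_5=\delta_2\omega_3+\delta_1\omega_4 .$$

*Weight 3.* The functional $S_3$ is an $s$-cocycle. By Section 4 we may assume that $S_3=\int V$, that (C0) holds, and that $\Omega_3$ is horizontal.

*Weight 4.* By Lemma 4, the left side of (14) is $\int\Theta_4$, where

$$\Theta_4=-\langle y,j(x)\rangle-\tilde J_{\kappa(x)}+\Omega_4-\Gamma(x_{\mathfrak h})\mathcal L_3\in\mathcal M.$$

We first check that $D\Theta_4=0$. The second and fourth terms are closed because $f\tilde J=0$ and $f\mathcal Y_3=0$. The third is closed because $\delta_0\Omega_4=-\delta_1\Omega_3\in I$.

For the first term put $\chi(x)=(\operatorname{ad}x)^2-\frac12\operatorname{ad}[x,x]$, so that $\delta_0j=\chi(x)f$. Discard terms of degree greater than 4 in $\mathcal Z$, and use $j(x_{\mathfrak h})\in\mathfrak h$. This gives

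$$D\langle y,j(x)\rangle=-\langle\eta,\chi(x_{\mathfrak h})x_{\mathfrak w}\rangle+\langle y_{\mathfrak n},\chi(x_{\mathfrak h})f\rangle .$$

By (C0), $\chi(x_{\mathfrak h})$ is skew on $\mathfrak g/\mathfrak h$ and on $\mathfrak n$. Both terms therefore vanish by (5).

Proposition 3 and (14) now show that $\Theta_4$ is exact in $\mathcal M$. By the table of monomials, the exact elements of this weight form the image of $\delta_0\bigwedge^4\mathfrak g^*$, and so are of type $xxxf$. The four terms of $\Theta_4$ are of independent types. We obtain four conclusions.

* $\langle y,j(x)\rangle=0$ in $\mathcal M$. The only vanishing monomials of this type are $y_{\mathfrak n}x_{\mathfrak w}^3$, so (C1) holds.
* $\tilde J_{\kappa(x)}=0$ in $\mathcal M$. The only vanishing monomials of this type are $\tilde Jx_{\mathfrak w}^2$, so (C2) holds.
* $\mathcal L_3$ satisfies (C4).
* We can choose $\omega_4$ so that $\Omega_4$ is horizontal.

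With this choice of $\omega_4$ we have $\Theta_4=0$, so the new difference $\Delta_4$ is a cocycle. Up to an exact term it equals $\int(\omega_4'+\mathcal L_4)$, with $\delta_0\omega_4'$ horizontal. Add these entries to the datum. Then $\Omega_4$ is still horizontal, and after an equivalence $S$ agrees with $S(\mathcal D)$ through weight 4.

*Weight 5.* Since (C1) and (C2) hold, $\varepsilon$ and the first term of (12) vanish identically. So do the contributions of $\Omega_3$, $\Omega_4$ and $\mathcal L_3$. The left side of (14) is therefore $\int\Theta_5$, where

$$\Theta_5=\Omega_5-\Gamma(x_{\mathfrak h})\mathcal L_4 .$$

This element is closed, because $\delta^2=0$ gives $\delta_0\Omega_5=-\delta_1\Omega_4-\delta_2\Omega_3\in I$. By (14) it is exact.

But $D$ vanishes on elements of degree 4 and weight at least 5. Hence $\Theta_5=0$. This gives (C3), and also (C4) for $\mathcal L_4$. Now $\Delta_5$ is a cocycle, so it is cohomologous to $\int\mathcal L_5$ for some $\mathcal L_5\in\mathcal Y_5$. Add $\mathcal L_5$ to the datum.

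*Weight $N+1\ge6$.* By induction, the left side of (14) is $-\int\Gamma(x_{\mathfrak h})\mathcal L_N$. The integrand is closed and exact in $\mathcal M$, and therefore zero. So $\mathcal L_N$ satisfies (C4), and $\Delta_{N+1}$ is cohomologous to some $\int\mathcal L_{N+1}$.

The successive equivalences begin in increasing weights, so their composite converges formally. ∎

### Proof of Theorem 1(c)

For $\sigma\in\bigwedge^3\mathfrak g^*$ put $\Xi_\sigma=\int\sigma(X)$. Then

$$(S(\mathcal D),\Xi_\sigma)=q\,\Xi_\sigma=\int(\delta\sigma)(X,\mathcal R_{\mathfrak n}).$$

Neither this functional nor $\Xi_\sigma$ contains momenta, so the exponential series stops here. The resulting equivalence replaces $\omega$ by $\omega+\delta\sigma$ and changes nothing else. This proves sufficiency.

Conversely, suppose $S(\mathcal D')=e^{(\cdot,\Xi)}S(\mathcal D)$. Any generator of the form $(S(\mathcal D),\Upsilon)$ fixes $S(\mathcal D)$. By composing with such transformations, we may change the leading term of $\Xi$ by any $s$-exact term.

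The two cubic cocycles (10) are cohomologous, so they differ by some $\delta_0\sigma$. Their brackets, maps $\Lambda$ and terms $\mathcal L_3$ therefore agree.

The functional $\Xi_3-\Xi_\sigma$ is a cocycle. By Proposition 3 it is cohomologous to some $\Xi_{\sigma'}$ with $\delta_0\sigma'=0$. After replacing $\omega$ by $\omega+\delta(\sigma+\sigma')$, we may assume that $\Xi_3=0$ and that the data agree in weight 3.

Now suppose that $\Xi$ begins in weight $N\ge4$ and that the data agree below weight $N$. Then

$$\int(\omega_N'-\omega_N+\mathcal L_N'-\mathcal L_N)=s\,\Xi_N,$$

where $\omega_N=\omega_N'=0$ for $N>4$. By (C3) the integrand is a cocycle of $\mathcal M$, and hence it is exact. Since $\mathcal M$ has no elements of degree 3 and weight $N$, the integrand is zero. For the same reason the cocycle $\Xi_N$ is exact, and can be removed. Induction on $N$ finishes the proof. ∎

## 7. Consequences

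**Corollary 5.** *If $S_2+\cdots+S_{N+1}$ satisfies the master equation through weight $N+1$, with $N\ge4$, then $S_2+\cdots+S_N$ extends to a deformation. In particular, a cubic vertex extends to all orders if and only if it extends to third order. Some cubic vertices extend to second order but not to third.*

**Proof.** Run the proof of Theorem 1(b) through weight $N+1$, and set $\mathcal L_l=0$ for $l>N$. This gives a consistent datum whose action is equivalent to the given one through weight $N$. Applying the inverse equivalence gives the extension.

For the last assertion take $\dim\mathfrak n=\dim\mathfrak w=1$ and $\dim\mathfrak t=4$. Denote the components of $x$ by $A,a^1,\dots,a^4,Q$. Choose the Heisenberg bracket for which

$$\delta A=f-\theta,\qquad \theta=a^1a^2+a^3a^4,\qquad \delta a^i=\delta Q=\delta f=0 .$$

Take $\Lambda=0$, $\mathcal L=0$, $\omega_3=QAf$ and $\omega_4=QA\theta$. Conditions (C0), (C1), (C2) and (C4) hold, and

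$$\delta\omega=-Qf^2+2\,Qa^1a^2a^3a^4 .$$

The first term is horizontal and the second has weight 5. By Lemma 4, the master equation holds through weight 4.

Suppose the same cubic vertex extended through weight 5. The proof of Theorem 1(b) would then give some $\omega'\in\bigwedge^4\mathfrak g^*$ with $\delta(\omega+\omega')$ horizontal. Since $\dim\mathfrak w=1$, there is no nonzero horizontal element of type $xxxf$. Hence $\delta_0\omega'=0$, so $\omega'$ does not contain $A$. Then $\delta\omega'=0$, and the non-horizontal term $Qa^1a^2a^3a^4$ remains. This is a contradiction. ∎

**Corollary 6.** *If $m$ is invertible, equivalence classes of deformations correspond bijectively to quadruples consisting of*

* *a Lie bracket on $\mathfrak t$,*
* *a Lie algebra homomorphism $\Lambda:\mathfrak t\to\mathfrak k$,*
* *a class in the Lie algebra cohomology $H^4(\mathfrak t,\mathbb R)$,*
* *a $\Lambda(\mathfrak t)$-invariant element of $\prod_{N\ge3}\mathcal Y_N$.*

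**Proof.** Here $\mathfrak n=\mathfrak w=0$. So $W$ is the Chevalley–Eilenberg complex of $\mathfrak t$, and (C3) says that $\delta\omega=0$. Apply Theorem 1. ∎

Thus every purely massive deformation is a nonabelian BF theory, twisted by a four-cocycle and coupled to self-interacting Proca fields. This describes all possibilities once the renormalizability assumption of [5] is dropped.

**Comparison with [1, 2].** Up to normalization, the first-order Lagrangians of [2] are the case of (4) in which $\mathfrak t=0$, $\mathfrak g=\mathfrak n\rtimes\mathfrak w$, $\mathcal L=0$, and $\omega$ is $Q$ times a Chern–Simons form.

The uniqueness theorem of [1] does not persist once its assumptions are removed, and Theorem 1(c) gives its replacement. The cubic vertex fixes the bracket, $\Lambda$, $\mathcal L_3$ and the class of $\omega_3$ modulo $\delta_0\bigwedge^3\mathfrak g^*$. What remains free is a finite-dimensional choice of $\omega_4$ subject to (C3), together with the invariant terms $\mathcal L_N$ for $N\ge4$.
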